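\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmgs}{Theorem GS}
\newtheorem*{thmm}{Theorem M}
\newtheorem*{thmis}{Theorem IS}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\K{{\mathbb K}}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Finite semigroups with few relations of a given degree\\ and the necklace numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $s(n,m)$ be the least number of semigroup relations of degree $m$ that
define a finite dimensional algebra, or equivalently a finite semigroup, on $n$
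generators. This number is known for $m=2$. For every $m$ we determine it up to
an additive constant independent of $n$: it is half the number of necklaces of
length $m$ in $n$ letters. We also prove that $s(n,m)\sim\frac{n^m}{2m}$
whenever $n^m\to\infty$, in particular for two generators and growing degree.
Thus the optimal constant in the Golod--Shafarevich inequality for semigroup
relations of degree $m$ is $\frac1{2m}$.
\end{abstract}

\section{Introduction}

We fix a field $\K$ and integers $n,m\geq2$. We write $[n]=\{1,\dots,n\}$ and
use $X=[n]$ as an ordered alphabet. The set of words of length $m$ is $X^m$,
and $w_i$ is the $i^{\rm th}$ letter of a word $w$. A {\it factor} of a word is
a block of consecutive letters.

A {\it semigroup relation of degree $m$} has the form $u=v$ or $u=0$ with
$u,v\in X^m$. A system of such relations defines a semigroup with zero. It also
defines a graded quotient of the free algebra $\K\langle X\rangle$, in which the
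non-zero elements of the semigroup, together with $1$, form a basis. The system
is {\it nilpotent} if all words of some length are equal to zero. This happens
exactly when the semigroup is finite, and exactly when the algebra is finite
dimensional.

How few relations can make an algebra finite dimensional? The basic lower
estimate is due to Golod and Shafarevich \cite{gs}; see \cite{er} for a survey.
For relations of a single degree it takes the following form.

\begin{thmgs}
An algebra with $n$ generators and $d\leq\frac{(m-1)^{m-1}}{m^m}\,n^m$
homogeneous relations of degree $m$ is infinite dimensional.
\end{thmgs}

We look for the sharp form of this estimate for semigroup relations.

\begin{definition}
We denote by $s(n,m)$ the least number of relations in a nilpotent system of
semigroup relations of degree $m$ on $n$ generators.
\end{definition}

The problem is solved if only relations $u=0$ are allowed. A set
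$M\subseteq X^m$ is {\it unavoidable} if every sufficiently long word has a
factor in $M$. By the pigeonhole principle, it is equivalent to ask this of
every periodic two-sided infinite word. A {\it necklace} is the set of all
cyclic rotations of a word. The number of necklaces in $X^m$ is
$$
N(n,m)=\frac1m\sum_{e\mid m}\varphi(e)\,n^{m/e}\geq\frac{n^m}{m},
$$
where $\varphi$ is Euler's function. An unavoidable set meets every necklace.
Sch\"utzenberger \cite{sch} showed that the resulting lower bound is
asymptotically sharp, and Mykkeltveit \cite{myk} proved Golomb's conjecture that
it is attained.

\begin{thmm}
The least size of an unavoidable subset of $X^m$ is $N(n,m)$.
\end{thmm}

The problem is also solved for $m=2$. Wisliceny \cite{wis} proved that
$s(n,2)\leq\bigl\lceil\frac{n^2+2n}4\bigr\rceil$, and Iyudu and Shkarin
\cite{is1} found the exact value.

\begin{thmis}
For every $n$, $s(n,2)=\bigl\lfloor\frac{n^2+n}4\bigr\rfloor+1$.
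\end{thmis}

For $m\geq3$, Theorem~M gives $s(n,m)\leq N(n,m)$. Multiplying quadratic
relations by all words of length $m-2$ gives $s(n,m)\leq n^{m-2}s(n,2)$. We know
of no better upper estimate in the literature.

\subsection{Results}

Our main result determines $s(n,m)$ in every degree, with an error that stays
bounded as $n$ grows.

\begin{theorem}\label{main}
For every $m\geq2$ there is a constant $C_m$ such that, for all $n$,
$$
\Bigl\lfloor\frac{N(n,m)}2\Bigr\rfloor+1\leq s(n,m)\leq\frac{N(n,m)}2+C_m.
$$
\end{theorem}

The lower estimate is easy and is proved as in the quadratic case \cite{is1}.
The content of the theorem is the upper estimate. Our constants $C_m$ are large,
so Theorem~\ref{main} says little when $n$ is small compared with $m$. That
range is covered by the next result.

\begin{theorem}\label{unif}
For all $n$ and $m$,
\begin{equation}\label{expl}
s(n,m)\leq\sum_{0\leq i<n/2}(n-2i)^{m-1}\leq\frac{n^m}{2m}+n^{m-1}.
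\end{equation}
There are absolute constants $c>0$ and $m_0$ such that
\begin{equation}\label{largem}
s(n,m)\leq\bigl(1+e^{-c\log^2m}\bigr)\frac{n^m}{2m}
\quad\text{for all $n\geq2$ and $m\geq m_0$}.
\end{equation}
Consequently, $s(n,m)\sim\frac{n^m}{2m}$ as $n^m\to\infty$.
\end{theorem}

For $m=2$ the sum in (\ref{expl}) is Wisliceny's number. The ratio of
$\frac1{2m}$ to the constant in Theorem~GS is
$\frac12\bigl(\frac m{m-1}\bigr)^{m-1}$. It equals $1$ only for $m=2$ and
increases to $\frac e2$.

Neither the zero nor the homogeneity of the relations affects the asymptotics.

\begin{corollary}\label{nozero}
Let $s'(n,m)$ be the least number of relations in an ordinary presentation of a
finite semigroup on $n$ generators in which both sides of every relation have
length at least $m$. Then
$$
\frac{N(n,m)}2\leq s'(n,m)\leq s(n,m)+2n.
$$
In particular, $s'(n,m)\sim\frac{n^m}{2m}$ as $n^m\to\infty$.
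\end{corollary}

Both theorems rest on a criterion for nilpotency, for which we need some
terminology. Words of equal length are compared lexicographically from the
right: $u<v$ if $u$ has the smaller letter at the last position where the two
words differ.

\begin{definition}\label{code}
Let $1\leq\ell\leq m$. A non-empty set $C\subseteq X^\ell$ is a
{\it non-overlapping code} if no non-empty proper prefix of a word in $C$ is a
suffix of a word in $C$. Thus distinct occurrences of codewords in any word are
disjoint. We number the codewords from $1$ to $|C|$ in increasing order and call
these numbers {\it levels}.

The {\it height} $h(w)$ of a word $w$ is the largest level of a codeword
occurring in $w$, or $0$ if there is none. A word in $X^m$ is {\it peaked} if it
begins with a codeword and all other occurrences of codewords in it have
strictly smaller levels.
\end{definition}

\begin{definition}\label{prec}
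For $u,v\in X^m$ we write $u\prec v$ if $u<v$ and $v=v'\gamma\tau$, where $v'$
is non-empty, $\gamma$ is a codeword of level greater than $h(u)$, and $\tau$ is
a possibly empty suffix of $u$.
\end{definition}

The simplest code is $C=X$. In this case $h(w)$ is the largest letter of $w$, and
\begin{equation}\label{precX}
u\prec v\iff\text{for some $j\geq2$, $v_j>h(u)$ and $u_i=v_i$ for all $i>j$.}
\end{equation}

\begin{theorem}\label{crit}
Fix a non-overlapping code, and let $M\subseteq X^m$ be an unavoidable set
containing all peaked words. Suppose that $M$ is partitioned into singletons
$\{z\}$ and pairs $\{u,v\}$ with $u\prec v$. Then the corresponding relations
$z=0$ and $u=v$ form a nilpotent system.
\end{theorem}

For $m=2$, $C=X$ and $M=\{ab:a\geq b\}$, this is a special case of a theorem of
Iyudu and Shkarin \cite[Theorem~1.7]{is2}. We extend the argument of
\cite{is1,is2}, in which ever larger letters are carried along a
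lexicographically least non-zero word. The common suffix $\tau$ in
Definition~\ref{prec} is what makes that argument work in higher degrees.

\begin{example}
Take three letters $a<b<c$, $m=3$ and $C=X$. Consider the relations
$$
aaa=cab,\quad baa=cac,\quad bab=cbc,\quad bbb=ccc,\quad
caa=0,\quad cba=0,\quad cbb=0.
$$
The eleven words involved include all peaked words. They form an unavoidable
set, since in a non-constant periodic word the largest letter is somewhere
followed by a smaller one. Each of the four pairs satisfies (\ref{precX}). By
Theorem~\ref{crit}, these seven relations define a finite semigroup. With
relations $u=0$ alone, $N(3,3)=11$ would be needed.
\end{example}

\section{Combinatorial lemmas}

We first need an unavoidable set of the least possible size that contains the
peaked words. We obtain it by Mykkeltveit's method \cite{myk}, with rapidly
growing weights on the letters.

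\begin{lemma}\label{unav}
Let $m\geq3$ and $C=X$. There is an unavoidable set $M\subseteq X^m$ that
contains all peaked words and exactly one word from each necklace.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/m}$ and fix $B>m/\sin(\pi/m)$. For $w\in X^m$ put
$$
\omega(w)=\sum_{p=1}^mB^{w_p}\zeta^p,\qquad y(w)={\rm Im}\,\omega(w),\qquad
w^+=w_2\dots w_mw_1.
$$
Then $\omega(w^+)=\zeta^{-1}\omega(w)$, and $y(w)$ does not depend on $w_m$.
Call $w$ a {\it crossing} if $y(w)>0\geq y(w^+)$. Since $m\geq3$, a necklace on
which $\omega\neq0$ contains exactly one crossing.

Suppose that the largest letter of $w$ occurs only once, at a position $p$ with
$2\leq p\leq m-1$. Then $w$ is not a crossing. Indeed, by the choice of $B$,
$y(w)$ has the sign of $\sin\frac{2\pi p}m$ whenever this sine is non-zero. So
$y(w)>0$ forces $p\leq\frac m2$. In that case $\sin\frac{2\pi(p-1)}m>0$, and
therefore $y(w^+)>0$.

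We choose one word from each necklace as follows. If the largest letter occurs
once, we take the peaked rotation. If it is repeated, we take the crossing when
$\omega\neq0$ and any rotation when $\omega=0$. Let $M$ be the set of chosen
words.

Assume that a periodic infinite word avoids $M$, and let $h$ be its largest
letter. It has no peaked factor, so every factor of length $m-1$ contains $h$.
Let $w^{(t)}$ be its factor of length $m$ starting at position $t$. We have
$y(w^{(t+1)})=y((w^{(t)})^+)$. Since $\sum_p\zeta^p=0$, the numbers $y(w^{(t)})$
sum to zero over a period.

If these numbers are not all zero, some $w^{(t)}$ is a crossing. It is not in
$M$, so it contains $h$ only once. This occurrence is neither first nor last,
because both of its factors of length $m-1$ contain $h$. We have just seen that
this is impossible.

If the numbers are all zero, then $\omega(w^{(t)})$ and
$\zeta^{-1}\omega(w^{(t)})$ are both real. Hence $\omega(w^{(t)})=0$ for all
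$t$. The identity
$$
\omega(w^{(t+1)})=\zeta^{-1}\omega(w^{(t)})+B^{w^{(t+1)}_m}-B^{w^{(t)}_1}
$$
now shows that the infinite word has period $m$. So it contains every word of
some necklace, and one of these lies in $M$. This is again a contradiction.
\end{proof}

The next lemma supplies the pairs. For $t\geq2$, $K\geq1$ and $a\in[K]^t$, put
$\mu(a)=\min\{a_2,\dots,a_t\}$. Let
$$
P=\{a\in[K]^t:a_1\geq a_i\text{ for all }i\},\qquad
Q=\{a\in P:a_1+\mu(a)\leq K\}.
$$
For $a\in Q$ let $j=j(a)$ be the last index with $a_j=\mu(a)$, and define $a^*$ by
\begin{equation}\label{star}
a^*_1=K+1-\mu(a),\qquad a^*_j=a_1+1,\qquad a^*_i=a_i\ \text{ for }i\neq1,j.
\end{equation}
We call $a$ {\it strict} if $a_1>a_i$ for all $i\geq2$. A {\it basic pair} is a
pair $\{a,a^*\}$ in which $a$ is strict and $a_1+\mu(a)<K$. We call $a$ its lower
member and $a^*$ its upper member.

\begin{lemma}\label{refl}
The map $a\mapsto a^*$ is an injection of $Q$ into $P\setminus Q$, and
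\begin{equation}\label{count}
|P\setminus Q|=\sum_{0\leq i<K/2}(K-2i)^{t-1}\leq\frac{K^t}{2t}+K^{t-1}.
\end{equation}
Both members of a basic pair are strict. If $t\geq3$, every strict $b$ that
belongs to no basic pair satisfies
\begin{equation}\label{exc}
b_1+b_i\in\{K,K+1\}\ \text{for some $i\geq2$},\quad\text{or}\quad
|b_i-b_{i'}|\leq1\ \text{for some $2\leq i<i'$}.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in Q$ we have $K\geq a_1^*\geq a^*_j$, and $a^*_j>a^*_i$ for $i\neq1,j$.
So $a^*\in P$, and $j$ is the position of the unique largest entry among
$a^*_2,\dots,a^*_t$. Hence $a$ can be recovered from $a^*$. Since
$\mu(a^*)\geq\mu(a)$, we have $a_1^*+\mu(a^*)\geq K+1$, so $a^*\notin Q$. If
$a_1+\mu(a)<K$, then $a^*_1>a^*_j$ and $a^*$ is strict.

The elements of $P\setminus Q$ with first entry $x$ are those whose other
entries lie between $K+1-x$ and $x$. There are $(2x-K)^{t-1}$ of them if
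$2x>K$, and none otherwise. This gives the equality in (\ref{count}). The terms
with $i\geq1$ sum to at most $\frac12\int_0^Kx^{t-1}dx$, which gives the
inequality.

Finally, let $t\geq3$ and let $b$ be strict and fail (\ref{exc}). If
$b_1+\mu(b)<K$, then $b$ is the lower member of a basic pair. Otherwise
$b_1+\mu(b)\geq K+2$. Let $b_j$ be the largest of $b_2,\dots,b_t$. Define $a$ by
$a_1=b_j-1$, $a_j=K+1-b_1$ and $a_i=b_i$ for $i\neq1,j$. There is at least one
index $i\neq1,j$, and each such index satisfies
$$
1\leq a_j<\mu(b)\leq a_i\leq b_j-2<a_1.
$$
Thus $a$ is strict, $j(a)=j$, $a_1+\mu(a)=K+b_j-b_1<K$ and $a^*=b$.
\end{proof}

For small alphabets we need long codes of not too small a density. The following
construction goes back to Gilbert \cite{gil}.

\begin{lemma}\label{gilb}
For all $n,b\geq2$ there is a non-overlapping code $C\subseteq X^\ell$ with
$\ell=b^2+b+1$ and $|C|\geq3^{-2b-1}n^\ell$.
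\end{lemma}

\begin{proof}
Split $X$ into sets $X_0$ and $X_1$, each of size at least $n/3$. Let $C$ consist
of the words with letters from $X_0$ at the positions $1,\dots,b$ and letters
from $X_1$ at the positions $b+1,2b+1,\dots,b^2+b+1$. The estimate for $|C|$ is
clear.

A prefix of length at most $b$ ends in $X_0$, while every suffix ends in $X_1$.
A longer prefix begins with $b$ letters from $X_0$, and in a codeword such a run
occurs only at the beginning. So no non-empty proper prefix is a suffix.
\end{proof}

\section{Proof of Theorem~\ref{crit}}

Let $K=|C|$. Choose $L$ such that every word of length $L$ has a factor in $M$,
and put $k=(K+1)L$. We show that all words of length $k$ are zero. Otherwise,
let $W$ be the least non-zero word of length $k$.

We say that a level $c\geq1$ is {\it available at $q$} if there is a non-zero
word $W'$ of length $k$ that agrees with $W$ at all positions greater than $q$
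and has a codeword of level $c$ ending at position $q$. We call $W'$ a
{\it witness}. By convention, level $0$ is available at $0$, with witness $W$.

\medskip\noindent{\bf Claim.} {\it Let $u\in M$ occupy the positions
$a,\dots,a+m-1$ of a non-zero word $W'$ of length $k$. Assume that either
$W'=W$, or $u$ begins with a codeword and $W'$ agrees with $W$ to the right of
this codeword. Then some level greater than $h(u)$ is available at a position
not exceeding $a+m-1$.}

\medskip
Since $W'\neq0$, the word $u$ belongs to a pair $\{u,u'\}$. Replacing $u$ by $u'$
in $W'$ gives a non-zero word $W''$.

Suppose that $u'\prec u$, and let $\gamma$ be the occurrence in $u$ provided by
Definition~\ref{prec}. It does not start at the first letter of $u$, and distinct
occurrences of codewords are disjoint. So, in both cases of the claim, $W'$
agrees with $W$ from the beginning of $\gamma$ onwards. The words $u$ and $u'$
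agree to the right of $\gamma$, and $\gamma$ does not occur in $u'$. Hence their
last difference lies inside $\gamma$. Since $u'<u$, we obtain $W''<W$, contrary
to the choice of $W$.

Thus $u\prec u'$. The occurrence $\gamma$ in $u'$ provided by
Definition~\ref{prec} has level greater than $h(u)$. It ends at a position $q'$
of $W''$ with $a+\ell\leq q'\leq a+m-1$. To the right of $q'$ the words $W''$,
$W'$ and $W$ agree. This proves the claim.

\medskip
Now let $c$ be available at $q$ with witness $W'$, and let $q+L\leq k$. We show
that a level greater than $c$ is available at a position not exceeding $q+L$.

Let $Y$ be the common factor of $W$ and $W'$ at the positions $q+1,\dots,q+L$.
If $h(Y)>c$, then $W$ itself is a witness. So assume that $h(Y)\leq c$, and choose
an occurrence in $Y$ of a word $u\in M$. If $h(u)=c$, we apply the claim to $u$
and $W$.

There remains the case $h(u)<c$. Among the occurrences of level $c$ in $W'$ that
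begin before $u$ does, take the last one. There is such an occurrence, since one
ends at $q$. Let $w$ be the factor of $W'$ of length $m$ that begins with the
chosen occurrence. Then $w$ ends before $u$ does. All other occurrences of
codewords in $w$ lie in $Y$, so their levels are at most $c$. One of level $c$
could not begin before $u$, by our choice, and would therefore lie inside $u$.
This is impossible because $h(u)<c$. Hence $w$ is peaked and $h(w)=c$. In
particular $w\in M$, and we apply the claim to $w$ and $W'$.

Starting from level $0$ and repeating this step $K+1$ times, we obtain an
available level greater than $K$. There is no such level, so $W$ does not exist.
\qed

\section{Proofs of Theorem~\ref{unif} and Corollary~\ref{nozero}}\label{s4}

We begin with the lower estimates. Consider a presentation of a finite semigroup
by $d$ relations in which all words have length at least $m$. The prefixes of
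length $m$ of these words must meet every necklace. Indeed, if they miss the
necklace of $w$, then no relation applies to any power of $w$, and these powers
are pairwise distinct. Hence $2d\geq N(n,m)$.

If $2d=N(n,m)$, no relation has the form $u=0$. If moreover all relations have
degree $m$, then words of different lengths are distinct and the semigroup is
infinite. Therefore
\begin{equation}\label{lower}
s'(n,m)\geq\frac{N(n,m)}2\quad\text{and}\quad
s(n,m)\geq\Bigl\lfloor\frac{N(n,m)}2\Bigr\rfloor+1>\frac{n^m}{2m}.
\end{equation}

For the upper estimates, let $C\subseteq X^\ell$ be a non-overlapping code with
$K$ elements. Let $M$ consist of the words in $X^m$ that contain no codeword,
together with the words $w\in X^m$ that begin with a codeword of level $h(w)$.
This set contains all peaked words. It is unavoidable, because a periodic word
either contains no codeword or contains one of the largest level.

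Let $E$ be the set of all words in $X^m$ that begin with a codeword. For $w\in E$
let $t(w)$ be the number of occurrences of codewords in $w$. Put two words of $E$
in the same class if their occurrences of codewords occupy the same positions
and their remaining letters agree. Replacing one codeword by another does not
change the positions of the occurrences, because the code is non-overlapping. So
recording the levels identifies a class with $[K]^t$, where $t$ is the common
value of $t(w)$.

For $t\geq2$, the part of the class lying in $M$ is identified with the set $P$
of Lemma~\ref{refl}. We pair each $a\in Q$ with $a^*$. By (\ref{star}), the two
words agree after the $j(a)^{\rm th}$ codeword. In $a^*$ this codeword has level
$a_1+1$, which exceeds every level in $a$. Thus $a\prec a^*$. All remaining words
of $M$ are left as singletons. By Theorem~\ref{crit}, the resulting system is
nilpotent.

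A class with $t\geq2$ contributes $|P\setminus Q|$ relations. For $C=X$ there is
just one class, with $K=n$ and $t=m$, and (\ref{count}) gives (\ref{expl}).

In general, (\ref{count}) shows that the classes with $t\geq2$ contribute at most
$$
\sum_{w\in E}\Bigl(\frac1{2t(w)}+\frac1K\Bigr)
=\frac12\sum_{w\in E}\frac1{t(w)}+n^{m-\ell}
$$
relations. If $w\in E$ is read cyclically, no codeword wraps around its end, as
it would overlap the initial codeword. So exactly $t(w)$ of the $m$ cyclic shifts
take $w$ into $E$, and $t$ has the same value on the resulting words. Averaging
over the shifts, we get
$$
\sum_{w\in E}\frac1{t(w)}
=\frac1m\,\bigl|\{w\in X^m:\text{some rotation of $w$ lies in $E$}\}\bigr|
\leq\frac{n^m}m.
$$

It remains to count the words with no codeword and the words in $E$ with
$t(w)=1$. In such a word, consider the first $\lfloor m/\ell\rfloor$ consecutive
disjoint blocks of length $\ell$. None of them, except possibly the first, is a
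codeword. Altogether,
\begin{equation}\label{gen}
\frac{s(n,m)}{n^m}\leq\frac1{2m}+n^{-\ell}
+\bigl(1-Kn^{-\ell}\bigr)^{\lfloor m/\ell\rfloor-1}.
\end{equation}

For large $m$, take the code of Lemma~\ref{gilb} with
$b=\lceil\frac14\log_3m\rceil$. Then $\ell=O(\log^2m)$, $n^{-\ell}\leq2^{-b^2}$
and $Kn^{-\ell}\geq1/(27\sqrt m)$. The last term in (\ref{gen}) is therefore at
most $\exp\bigl(-\frac{m/\ell-2}{27\sqrt m}\bigr)$. These estimates do not depend
on $n$, and (\ref{largem}) follows.

By (\ref{lower}) and (\ref{largem}), the ratio $2m\,s(n,m)/n^m$ tends to $1$ as
$m\to\infty$, uniformly in $n$. By (\ref{lower}) and (\ref{expl}), it tends to
$1$ as $n\to\infty$ for each fixed $m$. This proves Theorem~\ref{unif}.

To finish the proof of Corollary~\ref{nozero}, take a nilpotent system with
$s(n,m)$ relations. It contains some relation $z_0=0$. Replace each relation
$z=0$ by $z=z_0$, and add the $2n$ relations $z_0x=z_0$ and $xz_0=z_0$ for
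$x\in X$. The new semigroup has $z_0$ as its zero and satisfies the old
relations, so it is finite. Thus $s'(n,m)\leq s(n,m)+2n$. Finally,
$2n=o(n^m/m)$ as $n^m\to\infty$.\qed

\section{Proof of Theorem~\ref{main}}

The lower estimate is contained in (\ref{lower}), and the case $m=2$ follows from
Theorem~IS. Fix $m\geq3$ and put
$$
\lambda=2m^2,\qquad D=4\lambda\cdot20^m,\qquad
J=m^2D\cdot4^{(m+1)(m+2)},\qquad\epsilon=20^{-m}.
$$
We may assume that $n$ is large in terms of $m$, since finitely many values of
$n$ only affect $C_m$.

Take $C=X$ and the set $M$ from Lemma~\ref{unav}, so that $|M|=N(n,m)$. A
{\it matching} is a family of disjoint pairs $\{u,v\}\subseteq M$ with
$u\prec v$. By Theorem~\ref{crit}, a matching that leaves $e$ words unmatched
gives a nilpotent system of $\frac12(N(n,m)+e)$ relations. We shall find a
matching with
\begin{equation}\label{goal}
e\leq DJ^{m-1}+1.
\end{equation}

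The {\it depth} of a word $w$ is $n-h(w)$. A word in $M$ is {\it exceptional} if
its depth is less than $D$ and all its letters except the first are less than
$J$. There are at most $DJ^{m-1}$ exceptional words. Let $T$ be the set of the
remaining words in $M$ of depth less than $D$. Note that $|T|\leq mDn^{m-1}$.

We start from the matching formed by the basic pairs of Lemma~\ref{refl}, with
$K=n$ and $t=m$. An unmatched word either is peaked and satisfies (\ref{exc}), or
has a repeated largest letter. Hence the number of unmatched words of any given
depth is at most
\begin{equation}\label{start}
\Bigl(2(m-1)+3\binom{m-1}2+\binom m2\Bigr)n^{m-2}\leq\lambda n^{m-2}.
\end{equation}

We modify the matching in five steps. The first four use one operation: an
unmatched word is matched with a word comparable to it, and the former partner
of the latter, if there is one, is {\it released}. The number of unmatched words
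never increases, so it is always at most $\lambda n^{m-1}$.

\medskip\noindent{\bf Step 1: the words in $T$.}
We first construct an injection $f:T\to M$ such that $f(z)\prec z$ and
$h(f(z))\leq n/2$ for all $z\in T$.

For $z\in T$, let $j\geq2$ be the least index such that $z_j\geq4z_i$ for all
$i>j$. The index $m$ satisfies this condition, so $j$ exists. Put $y=z_j$. For
$2\leq i<j$ we have $z_i<4\max\{z_{i+1},\dots,z_m\}$. Hence $z_i\leq4^my$ for all
$i\geq2$. Since $z$ is not exceptional, $y\geq4^{-m}J\geq8$.

Let $A(z)$ be the set of all $u\in X^m$ with
$$
\frac y4<u_1\leq\frac y2,\qquad u_i\leq\frac y4\ \text{ for }2\leq i\leq j,
\qquad u_i=z_i\ \text{ for }i>j.
$$
Each such $u$ is peaked, has height at most $n/2$ and satisfies $u\prec z$. Also,
$|A(z)|\geq(y/8)^j$.

Fix $u$ and $j$, and consider the words $z\in T$ with this value of $j$ for which
$u\in A(z)$. For each of them $2u_1\leq y<4u_1$, and the letters after position
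$j$ are determined by $u$. A largest letter of $z$ occurs among the first $j$
positions and exceeds $n-D$. The other $j-1$ letters at these positions are at
most $4^my<4^{m+1}u_1$. So there are at most $mD(4^{m+1}u_1)^{j-1}$ such words
$z$, and each has $|A(z)|\geq(u_1/4)^j$. If there is any such $z$, then
$u_1>4^{-m-1}J$. Summing over $j$, we obtain
$$
\sum_{z:\,u\in A(z)}\frac1{|A(z)|}\leq\frac{m^2D\cdot4^{m(m+2)}}{4^{-m-1}J}\leq1
\quad\text{for every $u$}.
$$
Consequently, for every $T'\subseteq T$,
$$
|T'|=\sum_{z\in T'}\,\sum_{u\in A(z)}\frac1{|A(z)|}
\leq\Bigl|\bigcup_{z\in T'}A(z)\Bigr|.
$$
Hall's marriage theorem gives an injection $f$ with $f(z)\in A(z)$.

As long as some $z\in T$ is unmatched, match it with $f(z)$. Since $f$ is
injective and $f(T)\cap T=\varnothing$, a pair created in this way is never broken
during this step. So the process stops after at most $|T|$ operations, with all
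of $T$ matched.

Each operation matches one word of $T$ and releases at most one word. Hence the
number of released words outside $T$ is at most the initial number of unmatched
words in $T$, which is at most $D\lambda n^{m-2}$. Together with (\ref{start}),
this shows that for $k\geq D$,
\begin{equation}\label{after}
\text{at most $(k+1)\lambda n^{m-2}$ unmatched words have depth in $[D,k]$}.
\end{equation}
Every basic pair whose members both have height greater than $n/2$ is still
intact.

\medskip\noindent{\bf Step 2: the words of depth in $[D,\epsilon n]$.}
For $D\leq k\leq\epsilon n$, let $F_k$ be the family of basic pairs
\begin{equation}\label{F}
u=(x,u_2,\dots,u_{m-1},\mu),\qquad u^*=(n+1-\mu,u_2,\dots,u_{m-1},x+1),
\end{equation}
where $x\geq n-k$, $\mu\geq1$, $x+\mu<n$ and $0.8n<u_i\leq0.9n$ for
$2\leq i\leq m-1$. These pairs are intact. By the choice of $D$,
$$
|F_k|\geq\frac{k(k-1)}2\Bigl(\frac n{20}\Bigr)^{m-2}\geq(k+1)\lambda n^{m-2}.
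$$
The last letter of $u^*$ exceeds $n-k$, so $z\prec u^*$ for every word $z$ of
depth $k$.

List the words of depth in $[D,\epsilon n]$ that are unmatched after Step~1, in
order of non-decreasing depth. By (\ref{after}), when we reach a word of depth
$k$, some pair in $F_k$ is still intact. We match the word with the upper member
of this pair.

Every word released in this step has the form $u$ in (\ref{F}), with
$\mu\leq\epsilon n$. For each $\mu$ there are at most $\epsilon n^{m-1}$ of them.

\medskip\noindent{\bf Step 3: the words released in Step 2.}
For each $\mu\leq\epsilon n$, consider the basic pairs
$$
v=(x,v_2,\dots,v_{m-1},\mu),\qquad v^*=(n+1-\mu,v_2,\dots,v_{m-1},x+1),
$$
where $0.7n<x\leq0.8n$ and $0.6n<v_i\leq0.7n$ for $2\leq i\leq m-1$. They are
intact, and their number is at least $(n/20)^{m-1}\geq\epsilon n^{m-1}$.

If $u$ was released in Step~2 and ends in $\mu$, then $u_{m-1}>0.8n\geq h(v)$.
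Since $m-1\geq2$, (\ref{precX}) gives $v\prec u$. We match these words $u$ with
distinct words $v$. Every word $v^*$ released in this step has last letter
greater than $0.7n$.

\medskip\noindent{\bf Step 4: the words released in Step 3.}
Consider the basic pairs $\{w,w^*\}$ with $0.3n<w_1\leq0.4n$ and
$0.2n<w_i\leq0.3n$ for $i\geq2$. There are at least $(n/20)^m$ of them, while only
$O_m(n^{m-1})$ basic pairs have been broken so far. We have $w\prec v^*$ for every
word $v^*$ released in Step~3. So we can match all these words $v^*$ with
distinct words $w$ from intact pairs.

The released words $w^*$ have height less than $0.8n+1$. After this step, every
unmatched word is exceptional or has height less than $(1-\epsilon)n$.

\medskip\noindent{\bf Step 5: the remaining words.}
Consider the basic pairs $\{a,a^*\}$ with
$$
\Bigl(1-\frac\epsilon2\Bigr)n<a_1<\Bigl(1-\frac\epsilon4\Bigr)n,\qquad
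a_2\leq\frac{\epsilon n}4,\qquad
(1-\epsilon)n<a_i\leq\Bigl(1-\frac\epsilon2\Bigr)n\ \text{ for }i\geq3.
$$
There are at least $(\epsilon n/8)^m$ of them, so more than $\lambda n^{m-1}$ are
intact. Here $j(a)=2<m$, so $a$ and $a^*$ have the same last letter, and this
letter exceeds $(1-\epsilon)n$.

If $z$ and $z'$ are distinct unmatched non-exceptional words, then $z\prec a$ and
$z'\prec a^*$. We replace an intact pair $\{a,a^*\}$ by the two pairs $\{z,a\}$
and $\{z',a^*\}$. This releases no word. We repeat until at most one
non-exceptional word is unmatched. This proves (\ref{goal}) and
Theorem~\ref{main}.\qed

\bigskip

Theorem~\ref{main} does not determine the bounded term for $m\geq3$. The words
left unmatched are, with at most one exception, a very large letter followed by
very small ones. Some of these, such as $(n,1,\dots,1)$, are comparable with no
other word. By Theorem~IS, the answer to the following question is affirmative
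for $m=2$.

\begin{question}
Let $m\geq3$. Is $s(n,m)=\bigl\lfloor\frac12N(n,m)\bigr\rfloor+1$ for all
sufficiently large $n$?
\end{question}

\end{document}
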